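# Sharp pointwise asymptotics and a thermal wake for Boltzmann gas mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sotirov and Yu proved a pointwise bound for the linearized one-dimensional Boltzmann system of two hard-sphere gases, one near vacuum and one near a Maxwellian. Their bound contains a tail $e^{-\sqrt t/C}$. We remove this tail and find the leading profile with an optimal error. We then treat the nonlinear system, for any number of species, any masses, and any proper subset of the species near vacuum. The near-vacuum species remain purely diffusive. The others develop an algebraic wake $\kappa|x|^{-3/2}$ behind the sound waves, and we compute $\kappa$.

## 1. Introduction

### 1.1 The model

Consider $N$ hard-sphere gases with masses $m_i>0$ and collision diameters $\sigma_{ij}=\sigma_{ji}>0$:
$$\partial_tF_i+v_1\partial_xF_i=\sum_jQ_{ij}(F_i,F_j),\qquad x\in\mathbb R,\ v\in\mathbb R^3,$$
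$$Q_{ij}(F,\tilde F)=\sigma_{ij}^2\int_{\mathbb R^3}\int_{S^2}(u\cdot\omega)_+\big[F(v')\tilde F(v_*')-F(v)\tilde F(v_*)\big]\,d\omega\,dv_*.$$
Here $u=v-v_*$, $v'=v-2a(u\cdot\omega)\omega$ and $v_*'=v_*+2b(u\cdot\omega)\omega$, with $a=m_j/(m_i+m_j)$ and $b=1-a$.

Let $\mu_i=(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$. Fix background densities $n_i\ge0$, not all zero. Call $i$ a *trace species* if $n_i=0$, and a *carrier* otherwise. Writing $F_i=n_i\mu_i+\sqrt{\mu_i}f_i$ gives
$$\partial_tf+v_1\partial_xf=Lf+\Gamma(f,f),\qquad f(0)=f_0.\tag{1}$$
With $\Gamma_{ij}(\phi,\psi)=\mu_i^{-1/2}Q_{ij}(\sqrt{\mu_i}\phi,\sqrt{\mu_j}\psi)$, the operator $L$ and the symmetric bilinear map $\Gamma$ are given by
$$(Lf)_i=\sum_j\big[n_j\Gamma_{ij}(f_i,\sqrt{\mu_j})+n_i\Gamma_{ij}(\sqrt{\mu_i},f_j)\big],\qquad \Gamma(f,f)_i=\sum_j\Gamma_{ij}(f_i,f_j).$$
For a trace species, $(Lf)_i=L_if_i$ involves only $f_i$. Let $S(t)$ be the solution operator of the linearized equation.

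Put $n=\sum n_i$ and $\bar m=\sum m_in_i$. The sound speed is $\lambda=\sqrt{5n/(3\bar m)}$. Throughout, $\tau=1+t$, and $p,q\in\{-1,0,1\}$ label the waves of speeds $p\lambda$, $q\lambda$.

### 1.2 Previous results

Sotirov and Yu [SY] treat a trace gas $A$ in one carrier $B$, with $m_B=1$. For compactly supported data bounded by $(1+|v|)^{-3}$, they prove that the linearized solution satisfies
$$\|f_B(t,x)\|_{L^2_v}\le C\Big[\sum_p\frac{e^{-(x-p\lambda t)^2/C\tau}}{\sqrt\tau}+e^{-(t+|x|)/C}+e^{-\sqrt t/C}\,\mathbf 1_{|x|\le2\lambda t}\Big].\tag{2}$$
For $f_A$, only the Gaussian with $p=0$ and the second term appear. They interpret the last term as a purely kinetic phenomenon. They also raise the question whether an algebraic tail follows the sound wave. They report a nonlinear extension for $m_A>m_B$ in Sotirov's dissertation, which I have not seen.

Wu [W] studied this problem on a one-dimensional torus. Briant and Daus [BD] proved stability on the torus for arbitrary masses and positive densities. Wang, Wu and Xiong [WWX] list pointwise estimates for mixtures with unequal masses as future work.

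For a single gas, the pointwise theory is due to Liu and Yu [LY]. Chang, Wang and Wu [CWW] recently treated cutoff hard potentials, bounding the coupling tails from above with exponent $3/2$. Such bounds originate in the work of Liu and Zeng [LZ] on viscous conservation laws. For those equations the tails were analysed further in [BPW, Ko]. I know of no lower bound or asymptotic formula for the tail of a Boltzmann solution.

### 1.3 Notation

Let $\langle v\rangle=1+|v|$. Let $X_\gamma$ be the space with norm $|\phi|_\gamma=\max_i\operatorname{ess\,sup}_v\langle v\rangle^\gamma|\phi_i|$, and put $\|\phi\|_\gamma=\operatorname{ess\,sup}_x|\phi(x)|_\gamma$. Fix $\beta\ge3$ and $\alpha>0$. Then $X_{\beta-1}\subset\mathcal H:=L^2(\mathbb R^3)^N$. Set
$$\varepsilon=\|e^{\alpha|x|}f_0\|_\beta,\qquad \varepsilon_i=\|e^{\alpha|x|}f_{0,i}\|_\beta,\qquad \bar f_0=\int f_0\,dx.$$
Constants depend only on $\alpha$, $\beta$ and the mixture. Pointwise statements hold for almost every $x$. Our envelopes are
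$$G(t,x)=\tau^{-1/2}\exp\Big(-\frac{c\,x^2}{\tau+|x|}\Big),\qquad G_p=G(t,x-p\lambda t),\qquad \rho_p=\sqrt\tau+|x-p\lambda t|.$$
The constant $c>0$ may decrease from one occurrence to the next. For every $m$,
$$e^{-c(t+|x|)}\lesssim\tau^{-m}G_p,\qquad G_p\lesssim\tau^{-1/2}e^{-c(x-p\lambda t)^2/\tau}+e^{-c(t+|x|)}.\tag{3}$$

The conserved moments $\mathcal Uf=(\mathsf N_i,\mathsf J,\mathsf E)$ are
$$\mathsf N_i=\int\sqrt{\mu_i}f_i\,dv,\qquad \mathsf J=\sum_i\int m_iv\sqrt{\mu_i}f_i\,dv,\qquad \mathsf E=\sum_i\int\tfrac12m_i|v|^2\sqrt{\mu_i}f_i\,dv.$$
They are coordinates on the $(N+4)$-dimensional space
$$\mathcal N=\big\{f:\ f_i=(a_i+n_im_i\,z\cdot v+z_0n_im_i|v|^2)\sqrt{\mu_i}\big\},$$
where $a_i$, $z$ and $z_0$ are constants. Let $P$ be the projection onto $\mathcal N$ along $\ker\mathcal U$. The acoustic modes, their amplitudes and the thermal mode are
$$e_{\pm,i}=n_im_i\big(\tfrac13|v|^2\pm\lambda v_1\big)\sqrt{\mu_i},\qquad \ell_\pm=\frac{\mathsf E}{5n}\pm\frac{\mathsf J_1}{2\bar m\lambda},\qquad e_{T,i}=\tfrac12n_i(m_i|v|^2-5)\sqrt{\mu_i}.$$
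Put $P_\pm=e_\pm\ell_\pm$, $P_0=P-P_+-P_-$ and $\mathcal N_p=\operatorname{Ran}P_p$. Thus $\mathcal N_0=\{e\in\mathcal N:\mathsf J_1=\mathsf E=0\}$.

We show below that $L$ is invertible on $\ker P$. Define
$$W_p=P_pv_1L^{-1}(1-P),\qquad D_p=-W_pv_1|_{\mathcal N_p}.$$
The eigenvalues of $D_p$ have positive real part (Lemma 3). By reflection in $v_1$, $D_+=D_-=:d>0$. The associated heat kernels are
$$H_p(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{\mathrm ik(x-p\lambda t)-k^2\tau D_p}\,dk=\tau^{-1/2}\chi_p\Big(\frac{x-p\lambda t}{\sqrt\tau}\Big).$$
For a trace species, set $d_i=-\langle v_1\sqrt{\mu_i},L_i^{-1}v_1\sqrt{\mu_i}\rangle>0$ and $h_i=(4\pi d_i\tau)^{-1/2}e^{-x^2/4d_i\tau}$.

### 1.4 New results

**Theorem 1 (linear problem).** If $\varepsilon<\infty$, then
$$\Big|S(t)f_0(x)-\sum_pH_p(t,x)P_p\bar f_0\Big|_\beta\le C\varepsilon\,\tau^{-1/2}\sum_pG_p.$$
For every trace species $i$,
$$\big|(S(t)f_0)_i(x)-\mathsf N_i(\bar f_0)\,h_i\sqrt{\mu_i}\big|_\beta\le C\varepsilon_i\,\tau^{-1/2}G_0.$$
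In particular, (2) holds **without its last term**, and in the stronger norm $|\cdot|_\beta$.

For the nonlinear problem, put $\theta=\theta_-+\theta_0+\theta_+$, where $\theta_0=H_0P_0\bar f_0$ and $\theta_\pm=\vartheta_\pm e_\pm$. Here $\vartheta_\pm=\tau^{-1/2}\varphi_\pm((x\mp\lambda t)/\sqrt\tau)$ is the self-similar solution of
$$\partial_t\vartheta\pm\lambda\partial_x\big(\vartheta+\tfrac23\vartheta^2\big)=d\,\partial_x^2\vartheta$$
with mass $\ell_\pm\bar f_0$. By the Hopf–Cole formula, with $g_\pm=\pm2\lambda/(3d)$,
$$\varphi_\pm(y)=-\frac1{g_\pm}\,\partial_y\log\Big(1+\big(e^{g_\pm\ell_\pm\bar f_0}-1\big)\int_y^\infty\frac{e^{-z^2/4d}}{\sqrt{4\pi d}}\,dz\Big).$$

**Theorem 2 (nonlinear problem, arbitrary masses).** If $\varepsilon$ is small enough, (1) has a global mild solution. It is unique among mild solutions with $\sup_t\|f\|_\beta$ small, and $F\ge0$ if $F(0)\ge0$. Moreover:

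**(a) Diffusion waves.** We have $|f-\theta|_\beta\le C\varepsilon\sum_p\rho_p^{-3/2}$ everywhere, and $|f|_\beta\le C\varepsilon G_\pm$ for $\pm x\ge\lambda t$.

**(b) Trace species have no sound wave and no algebraic tail.** If $n_i=0$, then
$$\big|f_i-\mathsf N_i(\bar f_0)\,h_i\sqrt{\mu_i}\big|_\beta\le C\varepsilon_i\,\tau^{-1/2}\log(2+t)\,G_0.$$

**(c) Carriers have a thermal wake.** As $t\to\infty$ with $\pm x/\sqrt t\to\infty$ and $x/t\to0$,
$$|x|^{3/2}(f-\theta)(t,x)\to\kappa_\pm e_T\quad\text{in }X_\beta,\qquad \kappa_\pm=\frac{\sqrt\lambda}{3}\int\varphi_\pm^2\,dy.$$
The constant $\kappa_\pm$ is positive if and only if $\ell_\pm\bar f_0\neq0$.

**Remarks.**

1. Along $x=\pm t^\gamma$ with $\frac12<\gamma<1$, $\theta$ is negligible, so $|x|^{3/2}f\to\kappa_\pm e_T$. Suppose gas $A$ is released into an undisturbed gas $B$, so that $f_{0,B}=0$ and $0\le f_{0,A}\not\equiv0$. Then $(\ell_++\ell_-)\bar f_0>0$, and at least one wake is present. Thus an algebraic tail, as asked about in [SY], is absent in the linear problem and present in the nonlinear one.

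2. By (c), the exponent $3/2$ in (a) is optimal. Translating $f_0$ preserves $\bar f_0$ but shifts the profile by an amount of order $t^{-1}$. Hence the rate in Theorem 1 is optimal, and the rate in (b) is optimal up to the logarithm.

3. To my knowledge, (c) is new even for $N=1$. Upper bounds like (a) are known for one gas, as noted above.

The tail in (2) comes from cutting a Duhamel integral between the two gases at time $\sqrt t$. We instead analyse the non-self-adjoint operator $L$ as a whole. The resonance between mass diffusion and heat diffusion then becomes part of the matrix $D_0$, which need not be diagonalizable.

## 2. The collision operator

Write $L=-\nu+K$, where $\nu_i(v)=\pi\sum_jn_j\sigma_{ij}^2\int|u|\mu_j(v_*)\,dv_*$. Then $\nu_0\langle v\rangle\le\nu_i\le C\langle v\rangle$ for some $\nu_0>0$. The conservation laws give $PL=0$ and $P\Gamma=0$.

The next lemma follows Grad [Gr]. The observation used for unequal masses is from [BGPS].

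**Lemma 1.** We have $|\Gamma_{ij}(\phi,\psi)|_{\beta-1}\lesssim|\phi|_\beta|\psi|_\beta$. Each gain or loss term in $K$ has a kernel bounded by
$$\mathsf k(v,w)=\frac C{|v-w|}\exp\Big(-c|v-w|^2-c\frac{(|v|^2-|w|^2)^2}{|v-w|^2}\Big).$$
The operator $K$ is compact on $\mathcal H$. It is bounded from $\mathcal H$ to $X_0$, and from $X_\gamma$ to $X_{\gamma+1}$ for $\gamma\ge0$.

*Proof.* Energy conservation gives
$$\Gamma_{ij}(\phi,\psi)=\sigma_{ij}^2\iint(u\cdot\omega)_+\sqrt{\mu_j(v_*)}\,[\phi(v')\psi(v_*')-\phi(v)\psi(v_*)]\,d\omega\,dv_*$$
and $\langle v\rangle\lesssim\langle v'\rangle\langle v_*'\rangle$. The bilinear bound follows. There are three kinds of terms in $K$.

*The loss part of $\Gamma_{ij}(\sqrt{\mu_i},\cdot)$.* Its kernel is $O(e^{-c(|v|^2+|w|^2)})$, which is bounded by $\mathsf k$.

*The gain part of $\Gamma_{ij}(\cdot,\sqrt{\mu_j})$.* Write $u=r\omega+u_\perp$, $w=v'=v-2ar\omega$ and $y=(|v|^2-|w|^2)/(2|v-w|)$. The vectors $v_*$ and $v_*'$ have components $y-br$ and $y+br$ along $\omega$, and the same component orthogonal to $\omega$. Integrating in $u_\perp$ and using $dw=(2a)^3r^2\,dr\,d\omega$ gives the kernel $Cr^{-1}e^{-m_j(y^2+b^2r^2)/2}$.

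*The gain part of $\Gamma_{ij}(\sqrt{\mu_i},\cdot)$.* If $m_i=m_j$, the hard-sphere gain term is symmetric in its two arguments, and the previous case applies. If $m_i\ne m_j$, fix $\omega$. Then
$$v'-v_*=u-2a(u\cdot\omega)\omega,\qquad v-v_*'=u-2b(u\cdot\omega)\omega$$
are linear in $u$, with singular values $1,1,|a-b|$. The first identity gives $|v|+|v_*'|\lesssim|v'|+|v_*|$. Hence $|u|\sqrt{\mu_j(v_*)\mu_i(v')}\lesssim e^{-c(|v|^2+|v_*'|^2)}$. The second shows that $v_*\mapsto w=v_*'$ has Jacobian $|a-b|$. So the kernel is $O(e^{-c(|v|^2+|w|^2)})$.

Finally, $\sup_v\int\mathsf k^2\,dw<\infty$. Polar coordinates centred at $v$ give $\int\mathsf k\,\langle w\rangle^{-\gamma}dw\lesssim\langle v\rangle^{-\gamma-1}$. These prove the mapping properties. For compactness, $\mathbf 1_{|v|\le R}K$ is Hilbert–Schmidt, and $\|\mathbf 1_{|v|>R}K\|\lesssim R^{-1/2}$ by Schur's test. ∎

Listing the trace species first,
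$$L=\begin{pmatrix}L_{\rm tr}&0\\K_{21}&L_{\rm ca}\end{pmatrix},\qquad L_{\rm tr}=\operatorname{diag}(L_i).$$
Give the carrier components of $\mathcal H$ the weights $1/n_i$. We use two standard forms of the H-theorem.

- Each $L_i$ is self-adjoint and nonpositive, with kernel spanned by $\sqrt{\mu_i}$ [SY, §3].
- $L_{\rm ca}$ is self-adjoint and nonpositive, and its kernel is the carrier part of $\mathcal N$ [BD].

By Lemma 1 and Weyl's theorem, both blocks have a spectral gap. So $0$ is isolated in the spectrum of $L$, with algebraic multiplicity $N+4$.

The collision operator vanishes on Maxwellians with a common velocity and temperature. Differentiating this family gives $\mathcal N\subset\ker L$. Therefore $0$ is semisimple, $\ker L=\mathcal N=\ker L_{\rm tr}\oplus\ker L_{\rm ca}$, and $K_{21}$ vanishes on $\ker L_{\rm tr}$. Since $PL=0$, the Riesz projection at $0$ is $P$, and $L$ is invertible on $\ker P$.

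**Lemma 2.** We have $Pv_1P=\sum_pp\lambda P_p$, and
$$W_0\Gamma(e,e)=0\ \ (e\in\mathcal N_0),\qquad W_\pm\Gamma(e_\pm,e_\pm)=\mp\tfrac23\lambda e_\pm,\qquad W_0\Gamma(e_\pm,e_\pm)=\mp\tfrac23\lambda e_T.$$

*Proof.* A Maxwellian with total moments $(\mathsf N_i,\mathsf J,\mathsf E)$ has velocity $\mathsf u=\mathsf J/\sum m_i\mathsf N_i$, pressure $\mathsf p=\frac13(2\mathsf E-\mathsf J\cdot\mathsf u)$, and flux
$$\big(\mathsf N_i\mathsf u_1,\ \ \mathsf J\mathsf u_1+(\mathsf p,0,0),\ \ (\mathsf E+\mathsf p)\mathsf u_1\big).$$
For real $e\in\mathcal N$, take the Maxwellian with moments $(n_i,0,\frac32n)+s\,\mathcal Ue$. (The signs of its densities play no role.) Expand it as $n_i\mu_i+\sqrt{\mu_i}(se+s^2e^{(2)}+\cdots)_i$. Then $Pe^{(2)}=0$ and $Le^{(2)}+\Gamma(e,e)=0$. So the coefficients of $s$ and $s^2$ in the flux are $\mathcal Uv_1e$ and $-\mathcal Uv_1L^{-1}\Gamma(e,e)$.

If $e\in\mathcal N_0$, then $\mathsf u_1=0$ for all $s$. The first coefficient vanishes. The second has only a $\mathsf J_1$ component, so it is a multiple of $\mathcal U(e_+-e_-)$.

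For $e=e_\pm$, we have $\mathcal Ue_\pm=(n_i,(\pm\bar m\lambda,0,0),\frac52n)$ and $\mathsf u_1=\pm\lambda s/(1+s)$. The first coefficient is $\pm\lambda\,\mathcal Ue_\pm$. Since $\mathcal Ue_T=(-n_i,0,0)$, the second is
$$\big(0,\ (\tfrac23\bar m\lambda^2,0,0),\ \pm\tfrac53n\lambda\big)=\pm\tfrac23\lambda\,\mathcal U(e_\pm+e_T).\qquad∎$$

## 3. Spectral analysis

Let $L(k)=L-\mathrm ikv_1$ on $\mathcal H$.

**Lemma 3.**

(i) For real $k$, $\|e^{tL(k)}\|\le C\tau e^{-ctk^2/(1+k^2)}$.

(ii) There are $\delta>0$ and bounded holomorphic families on $|k|<2\delta$,
$$U_p(k):\mathcal N_p\to X_\beta,\qquad V_p(k):\mathcal H\to\mathcal N_p,\qquad D_p(k):\mathcal N_p\to\mathcal N_p,$$
such that $P(k)=\sum_pU_pV_p$ is a spectral projection of $L(k)$ and
$$e^{tL(k)}P(k)=\sum_pe^{-\mathrm ikp\lambda t}\,U_p(k)e^{-k^2tD_p(k)}V_p(k).$$
The map $U_p(0)$ is the inclusion, $V_p(0)=P_p$, $V_p'(0)(1-P)=\mathrm iW_p$ and $D_p(0)=D_p$. The eigenvalues of $D_p$ have positive real part.

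(iii) For real $|k|\le\delta$, $\|e^{tL(k)}(1-P(k))\|\le Ce^{-ct}$.

*Proof.* Write $f^\perp$ for the component of $f$ orthogonal to the kernel.

(i) We use a compensating function in the sense of Kawashima [Ka]. Let $L_\sharp$ be a diagonal block, with kernel $\mathcal N_\sharp$. Let $\mathsf A$ be the compression of $v_1$ to $\mathcal V=\mathcal N_\sharp+v_1\mathcal N_\sharp$, with eigenvalues $a$ and eigenprojections $E_a$. Let $\mathsf B$ be the orthogonal projection of $\mathcal V$ onto $\mathcal V\ominus\mathcal N_\sharp$. No eigenvector of $\mathsf A$ lies in $\mathcal N_\sharp$, because it would be an eigenvector of multiplication by $v_1$.

Set $\Theta=\sum_{a\ne b}E_a\mathsf BE_b/(a-b)$, extended by zero on $\mathcal V^\perp$. It is skew-adjoint, and $[\Theta,\mathsf A]=\sum_aE_a\mathsf BE_a-\mathsf B$. For $e\in\mathcal N_\sharp$ this gives $\langle[\Theta,v_1]e,e\rangle=\sum_a\|\mathsf BE_ae\|^2\ge c\|e\|^2$. The operators $[\Theta,v_1]$ and $\Theta L_\sharp$ are bounded, so
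$$\langle[\Theta,v_1]f,f\rangle\ge c\|f\|^2-C\|f^\perp\|^2,\qquad \|\Theta L_\sharp f\|\le C\|f^\perp\|.$$
Along $\partial_tf=(L_\sharp-\mathrm ikv_1)f$, the functional $\|f\|^2-\frac{\eta k}{1+k^2}\langle\mathrm i\Theta f,f\rangle$ therefore has derivative at most
$$-c\|f^\perp\|^2-\frac{\eta k^2}{1+k^2}\big(c\|f\|^2-C\|f^\perp\|^2\big)+\frac{C\eta|k|}{1+k^2}\|f^\perp\|\,\|f\|.$$
For small $\eta>0$, the functional is equivalent to $\|f\|^2$, and this expression is at most $-c'k^2(1+k^2)^{-1}\|f\|^2$. This handles both diagonal blocks. Duhamel's formula for the bounded coupling $K_{21}$ costs a factor $\tau$.

(ii) We use Kato's reduction process [K, Chapters II and VII]. Since $v_1$ is $L$-bounded, the Riesz projection $P(k)$ for the spectrum near $0$ is holomorphic for small $k$. Put
$$U(k)=P(k)|_{\mathcal N},\qquad V(k)=(PU(k))^{-1}PP(k).$$
Then $VU=1$, $UV=P(k)$, and $L(k)U=UM$ for a matrix $M(k)$. Applying $P$ gives $M=-\mathrm ikA(k)$, where $A=(PU)^{-1}Pv_1U$.

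By Lemma 2, $A(0)=\sum p\lambda P_p$ is semisimple. Repeat the construction with the three Riesz projections of $A(k)$, and compose. This gives holomorphic $U_p$ and $V_p$, with the stated values at $0$, such that
$$L(k)U_p=U_pM_p,\qquad V_pL(k)=M_pV_p,\qquad M_p=-\mathrm ikp\lambda-k^2D_p(k).\tag{4}$$

Differentiating the second identity at $0$ gives $V_p'(0)L=\mathrm iP_p(v_1-p\lambda)$. Hence $V_p'(0)(1-P)=\mathrm iW_p$. Differentiating the first gives $(1-P)U_p'(0)=\mathrm iL^{-1}(1-P)v_1$. Now apply $P_p$ to the first identity and take the coefficient of $k^2$. Since $P_p(v_1-p\lambda)P=0$, we obtain
$$D_p(0)=\mathrm iP_p(v_1-p\lambda)U_p'(0)=D_p.$$
By (i), the eigenvalues of $M_p(k)$ have real part at most $-ck^2$ for small real $k$. So those of $D_p$ have real part at least $c$.

So far $U_p$ takes values in $\mathcal H$. But (4) gives $U_{p,i}(v)=(KU_p)_i(v)\,(\nu_i(v)+\mathrm ikv_1+M_p)^{-1}$. For small $k$, this inverse matrix is holomorphic and bounded uniformly in $v$. Repeated use of Lemma 1 makes $U_p$ holomorphic with values in $X_\beta$.

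(iii) Let $f=(g,h)$ lie in the invariant subspace $\ker P(k)$, where $g$ is the trace part. Then $\|Pf\|\lesssim|k|\,\|f\|$ and $f-Pf=(1-P)f^\perp$. So $\|f\|\lesssim\|f^\perp\|$ if $\delta$ is small. Give the trace components a large weight $\varkappa$ in the inner product. Since $K_{21}g=K_{21}g^\perp$,
$$\operatorname{Re}\langle L(k)f,f\rangle_\varkappa\le-c\varkappa\|g^\perp\|^2-c\|h^\perp\|^2+C\|g^\perp\|\,\|f^\perp\|\le-c'\|f\|^2.\qquad∎$$

## 4. The Green's function

Write $*$ for convolution in $x$, and $\star$ for convolution in time over $[0,t]$. Let $S_0(t)\phi=e^{-\nu t}\phi(x-v_1t,v)$. Then $S=S_0+S_0\star KS$, and iterating this identity defines $S$ on all the spaces used here.

We will use
$$G(t-s)*G(s)\lesssim G(t).\tag{5}$$
To see this, note that $x^2/(\tau+|x|)$ is convex and homogeneous of degree one in $(\tau,x)$, hence subadditive. Apply subadditivity to half of each exponent, and integrate the other half of the narrower factor.

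**Proposition 4.** We have
$$S(t)\phi=S_0(t)\phi+\sum_p\big[H_pP_p+Y_p+\partial_x(H_pW_p+Z_p)\big](t)*\phi+R(t)\phi.$$
The kernels $Y_p=Y_pP$ and $Z_p$ map $\mathcal H$ to $X_\beta$, and
$$\|\partial_x^mH_p\|\lesssim\tau^{-m/2}G_p,\qquad \|Y_p\|+\|Z_p\|\lesssim\tau^{-1/2}G_p,\qquad \|\partial_xZ_p\|\lesssim\tau^{-1}G_p,$$
$$|R(t)\phi(x)|_\beta\lesssim e^{-ct}\operatorname*{ess\,sup}_ye^{-c|x-y|}|\phi(y)|_{\beta-1}.$$
For a trace species $i$, the same holds for the scalar equation with operator $L_i$, with only the term $p=0$. In that case $H_0$, $P_0$ and $W_0$ are replaced by $h_i$, $P^i=\sqrt{\mu_i}\,\mathsf N_i$ and $W^i=P^iv_1L_i^{-1}(1-P^i)$.

*Proof.* The splitting by frequency and by Mach number follows [LY]. For the bound on $R$, it suffices to take $\phi$ supported in $0\le x\le1$ with $\|\phi\|_{\beta-1}\le1$, and to prove $|R(t)\phi(x)|_\beta\lesssim e^{-c(t+|x|)}$. The general case follows by translation and summation.

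*Step 1: large $|x|$.* For $a=\pm\nu_0/2$, the operator $S_0(t)$ is a contraction in each norm $\|e^{ax}\cdot\|_\gamma$. Lemma 1 and Gronwall's inequality give $\|e^{ax}(S-S_0)(t)\phi\|_\beta\le Ce^{Ct}$. So we can fix $\lambda_1\ge2\lambda+2$ such that
$$|(S-S_0)(t)\phi(x)|_\beta\lesssim e^{-c(t+|x|)}\qquad\text{for }|x|\ge\lambda_1\tau.\tag{6}$$

*Step 2: the kernels.* Call $\sigma(t,k)$ a *symbol of order $s$* if it is holomorphic in $|k|<2\delta$ and
$$\|\sigma(t,\xi+\mathrm i\eta)\|\le C\tau^{-s}e^{-c\xi^2t+C\eta^2t}.$$
Multiplication by $k$ raises the order by $\frac12$. A symbol of order $s$ satisfies
$$\Big\|\int_{-\delta}^\delta e^{\mathrm ikx}\sigma\,dk\Big\|\lesssim\tau^{-s}G(t,x)\qquad\text{for }|x|\le5\lambda_1\tau.\tag{7}$$
Indeed, move the contour to $\eta=\eta_1x/\tau$, with $\eta_1$ small. The horizontal side contributes $O(\tau^{-s-1/2}e^{-\eta_1x^2/2\tau})$. The vertical sides contribute $O(e^{-c\delta^2t})$, which suffices in this region by (3).

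Choose an inner product on $\mathcal N_p$ in which $D_p$ has positive definite Hermitian part (Lyapunov's theorem). After shrinking $\delta$,
$$\operatorname{Re}\langle k^2D_p(k)e,e\rangle\ge(c\xi^2-C\eta^2)|e|^2.$$
So $e^{-k^2tD_p(k)}$ has order $0$. With $D_p$ in place of $D_p(k)$, the inequality holds for all complex $k$. A contour shift then shows that $\chi_p$ and its derivatives have Gaussian decay, which gives the bounds on $H_p$.

By Duhamel's formula, $e^{-k^2tD_p(k)}-e^{-k^2\tau D_p}$ is bounded by $C(|k|^3t+|k|^2)e^{-c\xi^2t+C\eta^2t}$. So it has order $\frac12$. Put $E_p=U_pe^{-k^2tD_p(k)}V_p$. By Lemma 3(ii), the symbols
$$y_p=E_pP-e^{-k^2\tau D_p}P_p,\qquad z_p=\frac{E_p(1-P)}{\mathrm ik}-e^{-k^2\tau D_p}W_p$$
have order $\frac12$. By construction,
$$E_p=e^{-k^2\tau D_p}(P_p+\mathrm ikW_p)+y_p+\mathrm ikz_p.\tag{8}$$
Take a smooth $\zeta$ equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. Define
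$$(Y_p,Z_p)=\zeta\Big(\frac x{\lambda_1\tau}\Big)\frac1{2\pi}\int_{-\delta}^\delta e^{\mathrm ik(x-p\lambda t)}(y_p,z_p)\,dk.$$
The kernel bounds follow from (7). Together with (6), they give the bound on $R\phi$ for $|x|\ge\lambda_1\tau$.

*Step 3: $|x|\le\lambda_1\tau$.* Here it suffices to prove $|R(t)\phi|_\beta\lesssim e^{-ct}$. Let $\phi^L$ have Fourier transform $\mathbf 1_{|k|\le\delta}P(k)\hat\phi$. Then $\|\phi^L\|_\beta\lesssim1$. By (8), the sum over $p$ in the proposition equals $S(t)\phi^L+O(e^{-ct})$ in this region. The error comes from the frequencies $|k|>\delta$ of $H_p$.

Put $w_0=\phi-\phi^L$ and $w=S(t)w_0$. It remains to show that $\|w-S_0w_0\|_\beta\lesssim e^{-ct}$. Lemma 3(i), (iii) and Plancherel's theorem give $\|w\|_{L^2_{x,v}}\lesssim e^{-ct}$.

We pass to $L^\infty$ by a double Duhamel argument, as in [Gu]. Since $\int\mathsf k(v,\xi)\,d\xi_2\,d\xi_3\lesssim e^{-c(v_1-\xi_1)^2}$,
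$$|KS_0(s)K\psi(x,v)|\lesssim e^{-\nu_0s}\int e^{-c(v_1-\xi_1)^2}\|\psi(x-s\xi_1)\|_{\mathcal H}\,d\xi_1\lesssim s^{-1/2}e^{-\nu_0s}\|\psi\|_{L^2_{x,v}}.$$
The identity
$$w=S_0w_0+S_0\star KS_0w_0+S_0\star(KS_0K)\star w$$
now gives $\|w\|_0\lesssim e^{-ct}$. Insert this repeatedly in $w=S_0w_0+S_0\star Kw$. Lemma 1 gives $\|w\|_{\beta-1}\lesssim e^{-ct}$, and then $\|w-S_0w_0\|_\beta\lesssim e^{-ct}$.

Lemma 3 and this proof apply equally to $L_i$. Only the speed $0$ occurs there, because $P^iv_1P^i=0$. ∎

**Proof of Theorem 1.** The terms $S_0f_0$ and $Rf_0$ are $O(\varepsilon e^{-c(t+|x|)})$. By (5) with $s=0$, the terms containing $Y_p$ or $\partial_x$ are $O(\varepsilon\tau^{-1/2}G_p)$. Finally, let
$$\tilde f(x)=\int_{-\infty}^xf_0\,dy-\bar f_0\mathbf 1_{x>0}=O(\varepsilon e^{-\alpha|x|}).$$
Then
$$H_p*P_pf_0-H_pP_p\bar f_0=\partial_xH_p*P_p\tilde f=O(\varepsilon\tau^{-1/2}G_p).$$
The scalar version of Proposition 4 gives the trace estimate in the same way. The last assertion follows from (3). ∎

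## 5. Convolution estimates

Fix a small $\eta_0>0$. Call a positive function $\Omega$ *tempered* if $\Omega(s,y)\lesssim e^{\eta_0(t-s+|x-y|)}\Omega(t,x)$ for $0\le s\le t$. Sums of products of powers of $\tau$ and the $\rho_p$ are tempered.

**Lemma 5.** Let $\Omega$ be tempered.

(i) If $|B|_{\beta-1}\le\Omega$, then $|(S_0+R)\star B|_\beta\lesssim\Omega$.

(ii) Suppose $G_p(t-s)*\Omega(s)\lesssim\Omega(t)$ for all $p$. If $PB=0$ and $|B|_{\beta-1}\le\tau^{-1/2}\Omega$, then $|S\star B|_\beta\lesssim\Omega$. For the scalar trace equation, the hypothesis is needed only for $p=0$.

*Proof.* For $R$, (i) follows from Proposition 4. For $S_0$, use $\int_0^\infty\langle v\rangle e^{-(\nu_0-\eta_0)\langle v\rangle s}ds\le C$. In (ii), the kernels $H_pP_p$ and $Y_p$ annihilate $B$. The other kernels contribute at most $C\Omega\int_0^t(t-s)^{-1/2}s^{-1/2}ds=C\pi\Omega$. ∎

Let $\Phi_p=\tau\rho_p^{-3}$. Then $G_p\lesssim\Phi_p\le\tau^{-1/2}$ and $\int\Phi_p\,dx=1$. Moreover
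$$\Phi_p(t-s)*\Phi_q(s)\,(x)\lesssim\Phi_0(t,z),\qquad z=x-p\lambda(t-s)-q\lambda s.\tag{9}$$
For $|z|\le\sqrt\tau$, this follows by bounding the wider factor by its supremum. For $|z|>\sqrt\tau$, one of the two centred arguments is at least $|z|/2$, and that factor is $O(\tau|z|^{-3})$.

Define
$$\Psi=\sum_p\rho_p^{-3/2},\qquad \Xi_p=\tau^{-1/4}\Phi_p+\rho_p^{-7/4}+\sum_{q\ne p}\big(\tau^{-1/2}\Phi_q+\rho_p^{-1}\rho_q^{-1/2}+\rho_p^{-1/2}\rho_q^{-1}\big),$$
and $\Xi=\sum_p\Xi_p$. The sectors $\Sigma_p=\{|x-p\lambda t|<\lambda t/2\}$ are disjoint. Outside $\Sigma_p$ we have $\rho_p\gtrsim\tau$, and $G_p$ gains any power of $\tau^{-1}$ at the cost of decreasing $c$. Inspecting each term gives
$$\Xi\lesssim\Psi,\qquad\qquad \Xi_p+\rho_p^{-3/2}\lesssim\tau^{-1}\ \text{ outside }\Sigma_p.\tag{10}$$

Let $t_1=\min(\sqrt t,t/2)$, so that $1+t_1\asymp\sqrt\tau$. Put $T_1=[0,t_1]$, $T_2=[t_1,t-t_1]$ and $T_3=[t-t_1,t]$. For $a,b\ge0$ define
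$$I_{pq}^{a,b}[T]=\int_T(1+t-s)^{-a}(1+s)^{-b}\,\Phi_p(t-s)*\Phi_q(s)\,ds.$$

**Lemma 6.** For $q\ne p$,
$$I_{pp}^{1/2,3/4}[0,t]+I_{pq}^{1/2,1/2}[T_1]+I_{pq}^{0,3/2}[T_3]\lesssim\Xi_p,\tag{11}$$
$$\big(I_{pq}^{0,7/4}+I_{pq}^{1/2,1}+I_{pq}^{1,3/4}\big)[T_2\cup T_3]\lesssim\Xi_p,\tag{12}$$
$$I_{pq}^{0,3/2}[T_2]\lesssim\rho_p^{-3/2}.\tag{13}$$
For all $p$ and $q$,
$$I_{pq}^{1,1/2}[0,\tfrac t2]+I_{pq}^{1/2,1}[\tfrac t2,t]+I_{pq}^{1,3/4}[0,t]\lesssim\min(\tau^{-1},\Xi).\tag{14}$$

*Proof.* In (9), $\Phi_0(t,z)$ is comparable to $\Phi_p(t,x)$ if $p=q$ or $s\in T_1$. It is comparable to $\Phi_q(t,x)$ if $s\in T_3$. In these cases only the time weights need to be integrated. Their integral is $O(\tau^{-1/4})$ for the first two terms of (11). It is $O(\tau^{-1/2})$ for the integrals over $T_3$ in (11) and (12).

On $T_2$, both $1+s$ and $1+t-s$ are at least $c\sqrt\tau$. Hence
$$\rho_p\lesssim(1+s)\big(1+|z|/\sqrt\tau\big),\qquad \rho_q\lesssim(1+t-s)\big(1+|z|/\sqrt\tau\big).\tag{15}$$
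If $p\ne q$, then $|dz/ds|\ge\lambda$. For $a+b<2$ it follows that
$$I_{pq}^{a,b}[T_2]\lesssim\rho_q^{-a}\rho_p^{-b}\int(1+|y|)^{a+b-3}dy\lesssim\rho_q^{-a}\rho_p^{-b}.$$
This proves (11)–(13).

In each term of (14), the time weights have integral $O(\tau^{-1/2})$. Since $\Phi_0\le\tau^{-1/2}$, this gives the bound $\tau^{-1}$. The estimates above give the bound $\Xi$. ∎

## 6. The nonlinear iteration

Mild solutions of (1) are the fixed points of
$$\mathcal Tf=S(t)f_0+S\star\Gamma(f,f).$$
Let $\mathcal D_p=\partial_t+p\lambda\partial_x-D_p\partial_x^2$. On a quantity belonging to the wave $q$, a dot denotes $\partial_t+q\lambda\partial_x$. Collision terms are measured in $|\cdot|_{\beta-1}$ and all other terms in $|\cdot|_\beta$. We drop these subscripts.

Assume $\varepsilon\le1$, and put $B_q^0=\Gamma(\theta_q,\theta_q)$. The explicit formulas and Lemma 2 give
$$|\partial_x^m\theta_q|\lesssim\varepsilon\tau^{-m/2}G_q,\qquad |\dot\theta_q|\lesssim\varepsilon\tau^{-1}G_q,\qquad \mathcal D_q\theta_q=\partial_xW_qB_q^0,\qquad \int\theta_q\,dx=P_q\bar f_0.\tag{16}$$
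The wake will come from
$$\Lambda_p=\sum_{q\ne p}\frac1{(q-p)\lambda}\int_{T_2}H_p(t-s)*W_p\dot B_q^0(s)\,ds.$$
Since $|\dot B_q^0|\lesssim\varepsilon^2\tau^{-3/2}\Phi_q$, (13) gives $|\Lambda_p|\lesssim\varepsilon^2\rho_p^{-3/2}$.

Let $\mathcal C(M)$ be the set of real functions $f=\theta+\sum_pw_p+r$, with $w_p$ valued in $\mathcal N_p$, such that:

- **(C1)** $|w_p|\le M\Psi$ and $|r|\le M\Psi$.
- **(C2)** $|r|\le M/\tau$ everywhere, and $|w_p|\le M/\tau$ outside $\Sigma_p$.
- **(C3)** $\mathcal D_pw_p=\partial_xb_p$, where $|b_p|\le M\big(\tau^{-3/4}\Phi_p+\tau^{-1/2}\sum_{q\ne p}\Phi_q\big)$. All $x$-derivatives of $w_p$ and $b_p$ are bounded on bounded time intervals.

**Proposition 7.** There is $C_*\ge1$ with the following property. If $\varepsilon\le M\le1$ and $f\in\mathcal C(M)$, then $\mathcal Tf\in\mathcal C(C_*(\varepsilon+M^2))$ and
$$\Big|\mathcal Tf-\theta-\sum_p\Lambda_p\Big|\lesssim(\varepsilon+M^2)\,\Xi.\tag{17}$$

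*Proof.* *Step 1: the source.* Write $B=\Gamma(f,f)=\sum_q(B_q^0+B_q^1)+\tilde B$, where
$$B_q^1=2\Gamma(\theta_q,w_q),\qquad \tilde B=\sum_{p\ne q}\Gamma(\theta_q,\theta_p+2w_p)+2\Gamma(\theta,r)+\Gamma(f-\theta,f-\theta).$$
Use (C1), (C2), the disjointness of the sectors, and $\Psi^2\lesssim\tau^{-1}\sum\Phi_q$. They give
$$|\partial_x^mB_q^0|\lesssim M^2\tau^{-(1+m)/2}\Phi_q,\qquad |B_q^1|\lesssim M^2\tau^{-3/4}\Phi_q,\qquad |\tilde B|\lesssim M^2\tau^{-1}\sum_q\Phi_q.\tag{18}$$
Since $PB=0$, Proposition 4 gives $\mathcal Tf=\theta+\sum_p\tilde w_p+\tilde r$, with
$$\tilde w_p=H_p*P_pf_0+\int_0^t\partial_xH_p(t-s)*W_pB\,ds-\theta_p,$$
$$\tilde r=\Big(S(t)f_0-\sum_pH_p*P_pf_0\Big)+(S_0+R)\star B+\sum_p\int_0^t\partial_xZ_p(t-s)*B\,ds.$$

*Step 2: the remainder.* The first two terms of $\tilde r$ are $O((\varepsilon+M^2)\tau^{-1/2}\sum\Phi_q)$, by the proof of Theorem 1 and Lemma 5(i). In the last term, move the derivative from $Z_p$ onto $B_q^0$ when $s>t/2$, and estimate everything else directly by (18). The resulting integrals are bounded by those in (14). Therefore
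$$|\tilde r|\lesssim(\varepsilon+M^2)\min(\tau^{-1},\Xi).\tag{19}$$

*Step 3: condition (C3).* We have $\mathcal D_pH_p=0$ and $H_p(0)=\chi_p$. So $\mathcal D_p\tilde w_p=\partial_x\tilde b_p$, where
$$\tilde b_p=\chi_p*W_p(B-B_p^0)+\big(\chi_p*W_pB_p^0-W_pB_p^0\big).$$
Since $\int\chi_p$ is the identity, the bracket is $O(M^2\tau^{-1}\Phi_p)$. Now (18) gives the bound in (C3), with constant $CM^2$. The regularity holds because $H_p$ is smooth up to $t=0$.

*Step 4: terms that need no cancellation.* By (16),
$$\chi_p*\theta_p(t)=H_p(t)*\theta_p(0)+\int_0^t\partial_xH_p(t-s)*W_pB_p^0\,ds.$$
Hence
$$\begin{aligned}\tilde w_p={}&(\chi_p*\theta_p-\theta_p)+H_p*(P_pf_0-\theta_p(0))+\int_0^t\partial_xH_p(t-s)*W_p(B_p^1+\tilde B)\,ds\\&+\sum_{q\ne p}\int_0^t\partial_xH_p(t-s)*W_p(B_q^0+B_q^1)\,ds.\end{aligned}$$
The first two terms are $O(\varepsilon\tau^{-1/2}G_p)$. For the second, this holds because $P_pf_0-\theta_p(0)$ has mean zero and decays exponentially. The third term is $O(M^2\Xi_p)$ by (18), (11) and (12). So is the part of the last term with $s\in T_1$.

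*Step 5: different wave speeds.* It remains to treat $q\ne p$ and $s\in[t_1,t]$. We use the cancellation of Liu and Zeng [LZ], arranged so that no derivative of $w_q$ has to be estimated. For a function $g(s,x)$, with $\dot g=(\partial_s+q\lambda\partial_x)g$ and $H_p=H_p(t-s)$, the equation $\mathcal D_pH_p=0$ gives
$$(p-q)\lambda\,\partial_xH_p*g=\frac d{ds}(H_p*g)+D_p\partial_x^2H_p*g-H_p*\dot g.\tag{20}$$
Integrate this over $[t_1,t]$, with $g=W_pB_q^0$ and with $g=W_pB_q^1$. In both cases the boundary term at $t$ is $O(M^2\tau^{-1/2}\Phi_q)$, and the one at $t_1$ is $O(M^2\tau^{-1/4}\Phi_p)$.

Take $g=W_pB_q^0$. The middle term of (20) equals $D_p\partial_xH_p*\partial_xg$, and is controlled by $I_{pq}^{1/2,1}$. On $T_3$, the last term is controlled by $I_{pq}^{0,3/2}$. On $T_2$, it gives exactly the $q$-th summand of $\Lambda_p$.

Take $g=W_pB_q^1$. The middle term is controlled by $I_{pq}^{1,3/4}$. By (C3), $\dot w_q=D_q\partial_x^2w_q+\partial_xb_q$. Therefore $\frac12\dot B_q^1=A_0+\partial_xA_1+\partial_x^2A_2$, where
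$$\begin{aligned}A_0&=\Gamma(\dot\theta_q,w_q)+\Gamma(\partial_x^2\theta_q,D_qw_q)-\Gamma(\partial_x\theta_q,b_q),\\ A_1&=\Gamma(\theta_q,b_q)-2\Gamma(\partial_x\theta_q,D_qw_q),\\ A_2&=\Gamma(\theta_q,D_qw_q).\end{aligned}$$
We have $|w_q|\lesssim M\tau^{-3/4}$ and $G_q|b_q|\lesssim M\tau^{-5/4}\Phi_q$. So $|A_m|\lesssim M^2\tau^{-7/4+m/2}\Phi_q$. After the derivatives are moved onto $H_p$, these terms are controlled by $I_{pq}^{m/2,\,7/4-m/2}$ for $m=0,1,2$, and hence by (12).

Altogether, $|\tilde w_p-\Lambda_p|\lesssim(\varepsilon+M^2)\Xi_p$. With (19) and (10), this proves (17), (C1) and (C2). ∎

## 7. Proof of Theorem 2

### Existence, uniqueness and positivity

Take $M=2C_*\varepsilon$, with $\varepsilon\le(2C_*)^{-2}$. By Proposition 7, all iterates $f^m=\mathcal T^m\theta$ lie in $\mathcal C(M)$. In particular $|f^m|\lesssim\varepsilon\tau^{-1/2}$. Lemma 5(ii) with $\Omega=1$ gives
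$$\sup_t\|f^{m+1}-f^m\|_\beta\le C\varepsilon\sup_t\|f^m-f^{m-1}\|_\beta.$$
For small $\varepsilon$, the iterates converge uniformly to a mild solution $f$. Passing to the limit in (C1) and (17),
$$|f-\theta|\lesssim\varepsilon\Psi,\qquad \Big|f-\theta-\sum_p\Lambda_p\Big|\lesssim\varepsilon\,\Xi.\tag{21}$$

Consider two mild solutions of size at most $\eta$ with the same data. Let $\Delta$ be the supremum of the norm of their difference on $[0,T]$. The equation $f=S_0f_0+S_0\star(Kf+\Gamma(f,f))$ gives $\Delta\le C(T+\eta)\Delta$. For small $\eta$ and $T$ this forces $\Delta=0$. Repeating the argument in time gives uniqueness.

For positivity, note that the collision frequency of $F$ is at least $\nu_0\langle v\rangle/2$. Use it as an integrating factor along characteristics, and put $z_i=\max(-F_i,0)/\sqrt{\mu_i}$. Let $\Gamma^+_{ij}$ denote the gain part of $\Gamma_{ij}$. The negative part of the gain term, divided by $\sqrt{\mu_i}$, is at most
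$$\sum_j\big[\Gamma_{ij}^+(z_i,n_j\sqrt{\mu_j}+|f_j|)+\Gamma_{ij}^+(n_i\sqrt{\mu_i}+|f_i|,z_j)\big].$$
If $z(0)=0$, Lemma 1 gives $\sup_{[0,T]}\|z\|_\beta\le C(T+\varepsilon)\sup_{[0,T]}\|z\|_\beta$. As before, $z\equiv0$.

### Gaussian bounds and part (a)

We use exponential weights in the manner of Davies [D]. Fix the constant $c$ in $G$ so that Proposition 4, Theorem 1 and (16) hold. For $|a|\le c/2$ and $A=2/c$, we have
$$|ax|\le\frac c2\,\frac{x^2}{\tau+|x|}+Aa^2\tau,\qquad\text{hence}\qquad G_0\lesssim e^{-ax+Aa^2t}\Phi_0.\tag{22}$$
For small $a_0$, the following weights are tempered, uniformly in $a$:
$$\Omega_a=e^{-ax+Aa^2t}\Phi_0\quad(|a|\le a_0),\qquad \Omega_a^\pm=e^{-a(\pm x-\lambda t)+Aa^2t}\quad(0\le a\le a_0).$$
By (22) and (9), $G_0(t-s)*\Omega_a(s)\lesssim\Omega_a(t)$. Also $G_p\lesssim\Omega_a^\pm\Phi_p$, so $G_p(t-s)*\Omega_a^\pm(s)\lesssim\Omega_a^\pm(t)$ for every $p$.

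Let $i$ be a trace species. Then $(P\phi)_i=P^i\phi_i$ and $(D_0e)_i=d_ie_i$. So the $i$-th component of $\theta$ is $\theta_{0,i}=\mathsf N_i(\bar f_0)h_i\sqrt{\mu_i}$. Each term of $\Gamma(f^m,f^m)_i$ contains $f_i^m$, so it is bounded by $C\varepsilon\tau^{-1/2}|f_i^m|$. The scalar form of Lemma 5(ii) gives
$$\sup\frac{|f_i^{m+1}|}{\Omega_a}\le C\varepsilon_i+C\varepsilon\sup\frac{|f_i^m|}{\Omega_a}.$$
Hence $|f_i|\lesssim\varepsilon_i\Omega_a$, uniformly in $a$. Choosing $a=a_1x/(\tau+|x|)$, with $a_1=\min(a_0,1/(2A))$, yields
$$|f_i|\lesssim\varepsilon_iG_0.\tag{23}$$

The same induction for the full system gives $|f|+|\theta|\lesssim\varepsilon\Omega_a^\pm$. For $y=\pm x-\lambda t\ge0$, optimizing in $a$ gives $|f-\theta|\lesssim\varepsilon e^{-cy^2/(\tau+y)}$. By (21), also $|f-\theta|\lesssim\varepsilon\tau^{-3/4}$. The geometric mean of these bounds, with weights $\frac13$ and $\frac23$, is $O(\varepsilon G_\pm)$. In this region $|\theta|\lesssim\varepsilon G_\pm$ too. Together with (21), this proves (a).

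### Part (b)

Put $B_i=\Gamma(f,f)_i$ and $l=\log(2+t)$. By (23), $|B_i|\lesssim\varepsilon_i\tau^{-1/2}G_0$. The scalar form of Proposition 4 gives
$$f_i-\theta_{0,i}=\int_0^t\partial_xh_i(t-s)*W^iB_i\,ds+r_i,\tag{24}$$
$$r_i=\big((Sf_0)_i-\theta_{0,i}\big)+(S_0+R)\star B_i+\int_0^t\partial_xZ_0(t-s)*B_i\,ds.$$
The first two terms of $r_i$ are $O(\varepsilon_i\tau^{-1/2}G_0)$, by Theorem 1 and Lemma 5(i). (The weight $\tau^{-1/2}G_0$ is tempered when $c$ is small.) By (5), the third term is $O(\varepsilon_i\tau^{-1/2}l\,G_0)$.

Let the superscript $o$ denote the part that is odd in $v_1$. Reflection in $v_1$ commutes with the collision operators. Hence
$$W^iB_i=W^iB_i^o,\qquad |B_i^o|\lesssim|f_i^o|\,|f|+|f_i|\,|f^o|.$$
Elements of $\mathcal N_0$ are even in $v_1$. So (C2), applied to the iterates, gives $|f^o|\lesssim\varepsilon/\tau$ in $\Sigma_0$. Also $f_i^o=r_i^o$, by (24). Consequently
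$$|B_i^o|\lesssim\tau^{-1/2}|r_i|+\varepsilon_i\tau^{-1}G_0.\tag{25}$$
Inserting (25) in (24) gives the preliminary bound $|f_i-\theta_{0,i}|\lesssim\varepsilon_i\tau^{-1/2}l^2G_0$.

This bound and (21) imply
$$B_i=\Gamma(\theta_0,\theta_0)_i+O(\varepsilon_i\tau^{-3/4}G_0).$$
Return to the third term of $r_i$, and move the derivative onto $\Gamma(\theta_0,\theta_0)_i$ for $s>t/2$. The time weights are now those of (14), whose integrals are $O(\tau^{-1/2})$. So $|r_i|\lesssim\varepsilon_i\tau^{-1/2}G_0$. Finally, (24) and (25) give
$$|f_i-\theta_{0,i}|\lesssim\varepsilon_iG_0\Big(\tau^{-1/2}+\int_0^t(1+t-s)^{-1/2}(1+s)^{-1}ds\Big)\lesssim\varepsilon_i\tau^{-1/2}l\,G_0.$$

### Part (c)

In the stated limit, $\rho_0\sim|x|$ and $\rho_\pm\sim\lambda t$. Every term of $\Xi$ is then $o(|x|^{-3/2})$. For example, $\tau^{-1/4}\Phi_0\le|x|^{-3/2}(\sqrt\tau/|x|)^{3/2}$. Also $\Lambda_\pm=O(t^{-3/2})$. By (21), it suffices to find the limit of $|x|^{3/2}\Lambda_0$.

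By Lemma 2, $W_0B_q^0=-\frac23q\lambda\,\vartheta_q^2e_T$ for $q=\pm1$. Moreover
$$(\partial_s+q\lambda\partial_x)\vartheta_q^2=(1+s)^{-2}\psi_q\Big(\frac{x-q\lambda s}{\sqrt{1+s}}\Big),\qquad \psi_q(y)=-\varphi_q^2-\tfrac y2(\varphi_q^2)',$$
and $\int\psi_q=-\frac12\int\varphi_q^2$. Therefore
$$\Lambda_0=-\frac23\sum_{q=\pm1}\int_{T_2}(1+s)^{-3/2}\int H_0\big(t-s,\ x-q\lambda s-y\sqrt{1+s}\big)e_T\,\psi_q(y)\,dy\,ds.$$

Substitute $z=(x-q\lambda s)/\sqrt\tau$, so that $|ds|=\sqrt\tau\,dz/\lambda$. After multiplication by $|x|^{3/2}$, the integrand in $z$ is bounded by $C(1+|z|)^{-3/2}$, by (9) and (15).

Fix $z$. If $q$ and $x$ have opposite signs, then eventually $s<0$, so the integrand vanishes. If they have the same sign, then $s\sim|x|/\lambda$. So eventually $s\in T_2$, and $s/t\to0$. For each $y$,
$$\sqrt\tau\,H_0\big(t-s,\ z\sqrt\tau-y\sqrt{1+s}\big)\to\chi_0(z),$$
and the left side is bounded uniformly in $y$. Since $\int\chi_0$ is the identity, dominated convergence gives
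$$|x|^{3/2}\Lambda_0\to-\frac23\,\lambda^{3/2}\,\lambda^{-1}\Big(\int\psi_\pm\Big)e_T=\frac{\sqrt\lambda}3\Big(\int\varphi_\pm^2\Big)e_T.$$
Finally, $\varphi_\pm\equiv0$ exactly when $\ell_\pm\bar f_0=0$. ∎
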